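\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\AH}{\operatorname{AH}}
\newcommand{\Proof}{\noindent{\sl Proof}\ }
\newcommand{\End}{$\diamondsuit$\par}
\begin{document}
\title{On Jacobi Sums and the Jacobian of the Fermat Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We compute the $p$-rank of the group of points of the whole jacobian of the Fermat curve of degree $p^m$ over a finite field containing $\mu_{p^m}$: exactly if $m=1,$ and in general up to an error independent of $m,$ provided that one of the cyclotomic units of $\Q(\zeta_p)^+$ is not a $p$th power in that field. This gives a criterion for each component of Vandiver's Conjecture in terms of this rank alone. We also recover from Fermat jacobians the exact order of each even component of the $p$-class group of $\Q(\zeta_p),$ and the $p$-part of the class number of each field $\Q(\zeta_{p^e})^+.$
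\end{abstract}

Throughout, $p\geq 5$ is a prime, $A$ is the $p$-part of the class group of $\Q(\zeta_p),$ and $\omega$ is the Teichm\"uller character. Vandiver's Conjecture predicts that $A(\omega^{1-n})=\{0\}$ for every odd $n$ with $3\leq n\leq p-2.$ Its relation with Jacobi sums goes back to Iwasawa (\cite{IWA}; see also \cite{THA}, \cite{GRA}). Building on work of Greenberg (\cite{GRE}), Angl\`es and Nuccio gave this relation a geometric form (\cite{AN}, Theorem 5.2 and Corollary 5.3). Let $H_a$ be the group of the covering of $y^p=x(1-x)^a$ by the Fermat curve of degree $p,$ and suppose that $1+a^n\not\equiv(1+a)^n\pmod p.$ They proved that $A(\omega^{1-n})$ vanishes if and only if, over some field $\F_\ell(\mu_p),$ the $H_a$-invariant points of the Fermat jacobian form a group of $p$-rank $n.$ This group only sees a factor of dimension $(p-1)/2$ of the jacobian, and the criterion does not measure the size of a non-zero component. We remove both restrictions.

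Let $J_N$ be the jacobian of $X^N+Y^N=1,$ where $N=p^m,$ and let $q\equiv 1\pmod N$ be a prime power. Suppose that $\prod_{i=1}^{p-1}(1-\zeta_p^i)^{i^{n-1}}$ is not a $p$th power in $\F_q$ for some odd $n\in\{3,\dots,p-2\},$ and take the least such $n.$ Then the $p$-rank of $J_N(\F_q)$ satisfies (Theorem \ref{rank}):
$$n(N-4)+6-\frac{(n-5)^2}{4}\ \leq\ d_pJ_N(\F_q)\ \leq\ n(N-4)+6.$$
The upper bound cannot be lowered in general (Proposition \ref{sharp}). For $N=p$ we give an exact formula, valid for all $q,$ and we show that (Corollary \ref{group}):
$$J_p(\F_\ell)\otimes\Z_p\simeq(\Z/p\Z)^{3p-8}\times\Z/p^2\Z$$
for a proportion $1-1/p$ of the primes $\ell\equiv1\pmod p.$ The possible values of $d_pJ_N(\F_q)$ decide whether $A(\omega^{1-n})=\{0\},$ for all $n$ if $N\geq p^2$ and for $n<3+\sqrt{8p-32}$ if $N=p$ (Corollary \ref{vandiver}).

Next, let $G$ be the $p$-part of the group of $\F_q$-points of the jacobian of $X^p+Y^N=1,$ and let $g$ be the automorphism $Y\mapsto\zeta_NY.$ For all $n$ and all $0\leq j<m,$ we prove (Corollary \ref{order}):
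$$|A(\omega^{1-n})|\leq p^j\ \Longleftrightarrow\ \left|\frac{(g-1)G}{(g-1)^2G}\right|=p^{\,n-1+j(p-1)}\ \text{ for some }q.$$
This is a special case of Theorem \ref{gaps}, which also gives the $p$-part of the class number of $\Q(\zeta_{p^e})^+$ and a criterion for Greenberg's Conjecture. No hypothesis on $A^-$ is made.

The Galois action on the Tate module of $J_N$ is known from the work of Ihara, Anderson, Coleman and Ihara--Kaneko--Yukinari (see \cite{IHA}, \cite{AND}, \cite{IKY}, and \cite{UEH} for the congruences on Jacobi sums). For $N=p,$ under Vandiver's Conjecture, its reduction modulo $p$ is made explicit in \cite{DPSW}, where the term of degree $3$ is isolated. Section 2 is a self-contained version of this theory over a finite field. The inequality $d_pJ_N(\F_q)\geq3N-7$ comes from Rohrlich's cuspidal group (\cite{ROH}). We borrow syzygy gaps from Han and Monsky (see \cite{MON}), and the use of auxiliary primes to compute units modulo cyclotomic units from \cite{KS}. The quotient $(g-1)G/(g-1)^2G$ comes from genus theory; see \cite{LLS}, \cite{ARU} for related results. Other descriptions of $A^+$ by Gauss sums are given in \cite{THA}, \cite{IK}, \cite{NN}. To our knowledge, the results of Sections 3 and 4 on groups of rational points are new. Section 5 contains what remains open, including a question of \cite{AN} which we only answer conditionally.

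\section{Notations}

Fix integers $1\leq e\leq m$ and put $M=p^e,$ $N=p^m.$ Choose a primitive $N$th root of unity $\zeta_N,$ and put $\zeta_M=\zeta_N^{N/M},$ $\zeta_p=\zeta_N^{N/p}.$ Let $L_e=\Q(\zeta_M),$ let $h_e^+$ be the class number of its maximal real subfield, and let $\Delta$ be the subgroup of order $p-1$ of ${\rm Gal}(L_e/\Q).$ We write $V(\rho)$ for the $\rho$-component of a $\Z_p[\Delta]$-module $V,$ and:
$$d_pG=\dim_{\F_p}G/pG,\qquad \nu_N(U)=1+U+\cdots+U^{N-1}.$$

Let $E_e$ be the group of $p$-units of $L_e$ modulo roots of unity; complex conjugation acts trivially on it. Let $C_e$ be the subgroup generated by the $1-\zeta_M^i,$ $0<i<M,$ and let $B_e=(E_e/C_e)\otimes\Z_p.$ We use two classical facts:\par
\noindent - the $1-\zeta_M^a,$ $a\in(\Z/M\Z)^*/\pm1,$ form a basis of $C_e,$ and $(E_e:C_e)=h_e^+$ (\cite{WAS}, Corollary 4.13 and Theorem 8.2),\par
\noindent - if $\rho\neq1$ is even, $B_1(\rho)$ is cyclic of order $|A(\rho)|$ (Mazur--Wiles; \cite{WAS}, Theorem 15.7).\par
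For $2\leq k\leq p,$ put:
$$\eta_k=\prod_{i=1}^{p-1}(1-\zeta_p^i)^{i^{k-1}}.$$
If $k$ is odd, $\eta_k$ generates $(C_1/C_1^p)(\omega^{1-k}),$ and $\overline{\eta_k}/\eta_k$ is a $p$th power. Also $\eta_p/p$ is a $p$th power.

The letter $q$ always denotes a prime power with $q\equiv1\pmod N.$ We choose a generator $r$ of $\F_q^*,$ we let $\Ind:\F_q^*\to\Z/N\Z$ be the logarithm to the base $r,$ and we map $\Z[\zeta_N]$ to $\F_q$ by $\zeta_N\mapsto r^{(q-1)/N}.$ This gives a morphism:
$$\varphi_q:E_e\to\Z/N\Z,\qquad\varepsilon\mapsto\tfrac12\Ind(\varepsilon\overline\varepsilon).$$
Let $n(q)$ be the least odd $k\in\{3,\dots,p-2\}$ such that $\Ind(\eta_k)\not\equiv0\pmod p,$ and put $n(q)=p$ if there is none. This integer does not depend on $r.$

\begin{Lemma}\label{cheb}
Every morphism $\varphi:E_e\to\Z/N\Z$ is equal to $\varphi_\ell,$ with a suitable choice of $r,$ for infinitely many primes $\ell\equiv1\pmod N.$
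\end{Lemma}
\Proof Suppose that $\varepsilon\overline\varepsilon=\gamma^N$ with $\gamma\in L_m.$ Then $\gamma\overline\gamma$ is the only totally positive $N$th root of $(\varepsilon\overline\varepsilon)^2,$ so it lies in $L_e.$ Hence $\varepsilon^4\in E_e^N,$ and $\varepsilon\in E_e^N.$ Thus $\varepsilon\mapsto\varepsilon\overline\varepsilon$ embeds $E_e/E_e^N$ in $L_m^*/(L_m^*)^N.$ By Kummer theory and Chebotarev's theorem, there are infinitely many primes of degree one of $L_m$ at which the $N$th power residue symbol of $\varepsilon\overline\varepsilon$ is $\zeta_N^{2\varphi(\varepsilon)}$ for all $\varepsilon.$ At such a prime, choose $r$ with $r^{(\ell-1)/N}\equiv\zeta_N.$ \End

\begin{Lemma}\label{choice}
Let $n$ be odd, $3\leq n\leq p-2.$ If $A(\omega^{1-n})\neq\{0\},$ then $n(q)\neq n$ for all $q.$ Otherwise there are infinitely many primes $\ell\equiv1\pmod N$ for which $n$ is the only odd $k\in\{3,\dots,p\}$ with $\Ind(\eta_k)\not\equiv0\pmod p.$
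\end{Lemma}
\Proof For odd $k$ we have $\Ind(\eta_k)\equiv\varphi_q(\eta_k)\pmod p,$ and these $\eta_k$ lie in distinct components of $E_1/E_1^p.$ The class of $\eta_n$ there is non-zero exactly when $B_1(\omega^{1-n})=\{0\}.$ Apply Lemma \ref{cheb} with $e=1.$ \End

\section{Background on Jacobi Sums and Tate Modules}

Let $J_{M,N}$ be the jacobian of the smooth projective curve $X^M+Y^N=1$ over $\F_q,$ so that $J_N=J_{N,N}.$ Let $\Gamma$ be the group generated by $g_1:X\mapsto\zeta_MX$ and $g_2:Y\mapsto\zeta_NY.$ Put:
$$\Psi(s,t)=\frac{\nu_N(t)-\nu_N(s)}{t-s},\qquad T=\frac{\Z_p[s,t]}{(\nu_M(s),\Psi(s,t))},$$
$$\beta(U,V)=-\sum_{\alpha\in\F_q\setminus\{0,1\}}U^{\Ind(\alpha)}V^{\Ind(1-\alpha)}\ \in\ \frac{\Z[U,V]}{(U^N-1,V^N-1)}.$$

\begin{Lemma}\label{tate}
Let $s$ and $t$ act as $g_1$ and $g_2^{-1}.$ Then the $p$-adic Tate module of $J_{M,N}$ is free of rank one over $T,$ and Frobenius acts on it as $\beta=\beta(g_1,g_2).$ In particular:
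$$J_{M,N}(\F_q)\otimes\Z_p\simeq T/(\beta-1)T.$$
\end{Lemma}
\Proof The function $X^M$ makes the curve a $\Gamma$-covering of the line, branched at $0,1,\infty,$ with inertia groups generated by $g_1,$ $g_2,$ $g_1g_2.$ By the Hurwitz formula, the Tate module has rank $(M-1)(N-2).$

The geometric pro-$p$ fundamental group of the line minus these three points is generated by inertia generators $a,b$ at $0$ and $1.$ The kernel of its map to $\Gamma$ is normally generated by $a^M,$ $b^N$ and $[a,b].$ The first two die in the Tate module, which is therefore cyclic over $\Z_p[\Gamma].$

The quotient of the curve by any of the three inertia groups has genus zero. So each character $\chi$ of $\Gamma$ which occurs in the Tate module is non-trivial on $g_1,$ $g_2$ and $g_1g_2.$ It follows that $\nu_M(s)$ and $\Psi(s,t)$ act as zero. As $T$ is $\Z_p$-free of rank $(M-1)(N-2),$ we get the first assertion.

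For $\gamma\in\Gamma,$ the map $\gamma^{-1}{\rm Frob}$ has $1+q-{\rm Tr}(\gamma^{-1}{\rm Frob})$ fixed points. The points above $\alpha\in\F_q\setminus\{0,1\}$ are fixed exactly when $\gamma=g_1^{\Ind(\alpha)}g_2^{\Ind(1-\alpha)}.$ Multiply by $\chi(\gamma)$ and average over $\Gamma.$ The branch points contribute nothing, since $\chi$ is non-trivial on their inertia groups. So Frobenius acts on the $\chi$-eigenline by the Jacobi sum $\chi(\beta).$ \End

The ring $T$ is local and $\beta-1$ lies in its maximal ideal. Hence an extension of $\F_q$ of degree prime to $p,$ as allowed in \cite{AN}, does not change the above group.

\begin{Lemma}\label{sum}
Modulo $(N,U^M-1),$ we have:
$$\sum_{\alpha\neq0,1}\Ind(1-\alpha)\,U^{\Ind(\alpha)}\equiv\sum_{i=1}^{M-1}\Ind(1-\zeta_M^i)\,(U^i-1).$$
\end{Lemma}
\Proof The $\alpha$ with $\Ind(\alpha)\equiv i\pmod M$ are the roots of $Z^{(q-1)/M}-\zeta_M^i.$ For $i\neq0,$ the product of the $1-\alpha$ is $1-\zeta_M^i.$ For $i=0,$ the product over $\alpha\neq1$ is $(q-1)/M,$ which is $-1/M$ in $\F_q.$ Finally $M=\prod_i(1-\zeta_M^i)$ and $\Ind(-1)=0.$ \End

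Until the end of Section 3 we take $M=N.$ Let $\overline T=T/pT,$ with maximal ideal $\m.$ Let $\AH(x)=\exp(\sum_{i\geq0}x^{p^i}/p^i)$ be the Artin--Hasse series, and define $x,y\in\m$ by $g_1=\AH(x),$ $g_2=\AH(y).$ Put:
$$z=-x-y,\qquad P_k=x^k+y^k+z^k,\qquad Q=\frac{x^{N-1}-y^{N-1}}{x+y}.$$
Let $I$ be the ideal $(Q,x^{N-1})$ of $\F_p[x,y].$ It contains $y^{N-1}$ and $z^{N-1},$ because $zQ=y^{N-1}-x^{N-1}$ and $xQ=z^{N-1}-y^{N-1}.$

\begin{Lemma}\label{ring}
We have $\overline T=\F_p[x,y]/I,$ and for $0\leq i\leq2N-4$:
$$\dim\m^i/\m^{i+1}=\min(i+1,\,2N-4-i).$$
\end{Lemma}
\Proof In $\F_p[[x,y]]$ we have $s=\AH(x)$ and $t=\AH(-y),$ so $t-s$ is $x+y$ times a unit. Moreover $\nu_N(s)=(s-1)^{N-1}=x^{N-1}w(x)$ with $w$ a unit. Therefore $\Psi$ is a unit times
$$w(-y)\,Q+x^{N-1}\,\frac{w(x)-w(-y)}{x+y}.$$
This gives the presentation. The dimensions are those of a complete intersection of degrees $N-2$ and $N-1.$ \End

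The polynomial $P_p/p!$ has $p$-integral coefficients, so we may define:
$$F_q=\sum_{k\ {\rm odd},\ 3\leq k\leq p}\Ind(\eta_k)\,\frac{P_k}{k!}\ \in\F_p[x,y].$$

\begin{Lemma}\label{expansion}${}$\par
\noindent a) $\beta\equiv\exp(F_q)\pmod{\m^p}.$ In particular, with $n=n(q),$ we have $\beta-1\in\m^n,$ and if $n\leq p-2$ then $\beta-1\equiv cP_n\pmod{\m^{n+1}}$ for some $c\in\F_p^*.$\par
\noindent b) If $N=p,$ then $(\beta-1)\overline T=F_q\overline T.$
\end{Lemma}
\Proof We may extend scalars to $\overline{\F}_p.$ Let $\Theta:\F_q\to\overline{\F}_p^{\,*}$ be a non-trivial additive character, let $\delta=(q-1)/N,$ and let $\tau(U)=-\sum_{\alpha\neq0}\Theta(\alpha)U^{\Ind(\alpha)}.$ Expand $\tau(U)\tau(V)$ as a sum over pairs $(\alpha,\alpha'),$ and group the terms according to $\alpha+\alpha'.$ This gives:
\begin{equation}\label{gauss}
\tau(U)\tau(V)=\beta(U,V)\,\tau(UV)+\delta\,\nu_N(UV).
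\end{equation}
We have $\tau(1)=1$ and $\beta(U,1)=\beta(U,U^{-1})=1-\delta\nu_N(U).$ Since $\nu_N(U)=(U-1)^{N-1},$ we obtain:
\begin{equation}\label{odd}
\tau(U)\tau(U^{-1})\equiv1\pmod{(U-1)^{N-1}}.
\end{equation}
Put $\gamma=\tau'(1)=-\sum_\alpha\Theta(\alpha)\Ind(\alpha).$ As $\Theta(\alpha)^p=\Theta(p\alpha),$ we have $\gamma^p-\gamma=-\Ind(p).$ Apply $V\partial/\partial V$ to (\ref{gauss}), put $V=1,$ and use Lemma \ref{sum} with $e=1$:
$$\frac{U\tau'(U)}{\tau(U)}\equiv\gamma+\sum_{i=1}^{p-1}\Ind(1-\zeta_p^i)(U^i-1)\pmod{(U-1)^{p-2}}.$$
Substitute $U=\AH(x),$ which agrees with $\exp(x)$ modulo $x^p.$ We find that the coefficient of $x^k$ in $\log\tau(\AH(x))$ is $\gamma$ for $k=1,$ and $\gamma_k=\Ind(\eta_k)/k!$ for $2\leq k\leq p-2.$ By (\ref{odd}), this logarithm is odd modulo $(x^p,x^{N-1}).$ Hence:
\begin{equation}\label{tau}
\tau(\AH(x))\equiv\AH(\gamma x)\exp\Big(\sum_{k\ {\rm odd},\ 3\leq k\leq p-2}\gamma_kx^k\Big)\pmod{(x^p,x^{N-1})}.
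\end{equation}
Write $g_3=(g_1g_2)^{-1}=\AH(z').$ In $\overline T$ we have $\nu_N(g_i)=0$ for $i=1,2,3,$ so (\ref{gauss}) and (\ref{odd}) give $\beta=\tau(g_1)\tau(g_2)\tau(g_3).$ As $z'\equiv z\pmod{\m^p},$ (\ref{tau}) implies a).

Now let $N=p.$ Then (\ref{tau}) is an equality at $x,$ $y$ and $z',$ and $\m^{2p-4}=0.$ The Witt sum of the Teichm\"uller vectors of $x,y,z'$ has components $S_0=x+y+z'$ and $S_1=P_p/p,$ both in $\m^p,$ and its other components vanish. So for $c\in\overline{\F}_p$:
$$\AH(cx)\AH(cy)\AH(cz')=\AH(cS_0)\AH(c^pS_1)=1+cS_0+c^pS_1.$$
The case $c=1$ gives $S_0=-S_1.$ For $c=\gamma$ the product is then $1-\Ind(p)P_p/p,$ which is $1+\Ind(\eta_p)P_p/p!.$ Thus, with $n=n(q)$:
$$\beta=\exp(F_q+\epsilon),\qquad\epsilon=\sum_k\gamma_k(z'^k-z^k)\in\m^{n+p-1}.$$
If $n=p,$ then $\epsilon=0.$ If $n\leq p-2,$ some linear combination of $x^{p-1}$ and $y^{p-1}$ is prime to $P_n,$ so $(I,P_n)$ contains all forms of degree $n+p-2.$ By Nakayama's Lemma $\m^{n+p-2}\subset F_q\overline T,$ whence $\epsilon\in F_q\m.$ In both cases $\beta-1$ is $F_q$ times a unit. \End

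\section{The $p$-rank of the Jacobian of the Fermat Curve}

\begin{Lemma}\label{syzygy}
Let $n$ be odd, $3\leq n\leq p-2,$ and let $a$ be the least degree of a non-zero form in $I$ divisible by $P_n.$\par
\noindent a) We have $a\leq N+(n-3)/2,$ and:
$$\dim\frac{\F_p[x,y]}{(I,P_n)}=n(N-4)+6-\Big(\frac{n-5}{2}\Big)^2+\Big(N+\frac{n-3}{2}-a\Big)^2.$$
b) If $n=3$ then $a=N.$ If $n\geq5$ then $a\geq N+1.$
\end{Lemma}
\Proof a) By Hilbert's syzygy theorem, the relations between $Q,$ $x^{N-1}$ and $P_n$ form a graded free module of rank two. Let $a'\leq b$ be the degrees of its generators. The Hilbert series of the quotient is:
$$\frac{1-Z^{N-2}-Z^{N-1}-Z^n+Z^{a'}+Z^b}{(1-Z)^2}.$$
It is a polynomial, so $a'+b=2N-3+n,$ and its value at $Z=1$ is:
$$\frac{a'^2+b^2-(N-2)^2-(N-1)^2-n^2}{2}=n(N-4)+6-\frac{(n-5)^2}{4}+\frac{(b-a')^2}{4}.$$
A non-zero relation which does not involve $P_n$ has degree at least $2N-3>a'.$ Hence $a'=a,$ and a) holds.

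\noindent b) We have $P_n\equiv-nx^{n-1}y\pmod{y^2}.$ By symmetry, each of $x,y,z$ divides $P_n$ exactly once. The values of $Q$ at $(0,1),$ $(1,0),$ $(1,-1)$ are $-1,1,-1.$ So a form $uQ+vx^{N-1}$ is divisible by $xyz$ if and only if:
$$u(0,1)=0,\qquad u(1,0)=-v(1,0),\qquad u(1,-1)=v(1,-1).$$
In degree $N-1,$ $u$ is linear and $v$ is constant, and these conditions force $u=v=0.$ Thus $a\geq N,$ which settles the case $n=3.$

In degree $N,$ the conditions determine the quadratic form $u$ from the linear form $v.$ So the forms of degree $N$ in $I$ divisible by $xyz$ make up a space $W$ of dimension two. It contains $w_x=x(y^{N-1}+z^{N-1}-x^{N-1})$ and the forms $w_y,w_z$ obtained by permuting $x,y,z.$ These are non-zero, and their sum is $-2P_N=0.$ Therefore $W$ is the irreducible two-dimensional representation of the symmetric group on $x,y,z.$

The multiples of $P_n$ in $W$ form a subrepresentation. So if $a=N,$ then $P_n$ divides $w_x$ and $w_y.$ For $n\geq5,$ $P_n$ has a zero over $\overline{\F}_p$ with $xyz\neq0.$ At this point $2z^{N-1}=w_x/x+w_y/y$ would vanish, which is absurd. \End

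\begin{Theorem}\label{rank}
Put $n=n(q)$ and $d=d_pJ_N(\F_q).$\par
\noindent 1) We have $d\geq n(N-4)+6-(n-5)^2/4.$ The same inequality holds with any odd $k\in\{3,\dots,n\}$ in place of $n.$\par
\noindent 2) Suppose that $n\leq p-2.$ Then $d\leq n(N-4)+6.$ Moreover $d=3N-7$ if $n=3,$ and $d=5N-14$ if $n=5.$\par
\noindent 3) If $N=p,$ then for every $q$:
$$\frac{J_p(\F_q)}{pJ_p(\F_q)}\simeq\frac{\F_p[x,y]}{(Q,\,x^{p-1},\,F_q)}.$$
\end{Theorem}
\Proof By Lemma \ref{tate}, $d$ is the dimension of the cokernel of $\beta-1$ on $\overline T,$ hence also of its kernel.

\noindent 1) Write $k=2h+1.$ By Lemma \ref{expansion}, $\beta-1$ maps $\m^{N-2-h}$ into $\m^{N-1+h}.$ By Lemma \ref{ring}:
$$d\geq\sum_{i=N-2-h}^{N-2+h}\min(i+1,\,2N-4-i)=k(N-2)-h^2=k(N-4)+6-(h-2)^2.$$
2) For the $\m$-adic filtration, the graded ring of $\overline T/(\beta-1)$ is a quotient of $\F_p[x,y]/(I,P_n).$ By Lemma \ref{syzygy}, the latter has dimension $3N-7$ if $n=3,$ and at most $n(N-4)+6$ if $n\geq5.$ For $n=3,5$ these numbers equal the bound of 1).

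\noindent 3) Combine Lemma \ref{ring} and Lemma \ref{expansion} b). \End

\begin{Corollary}\label{group}
Let $N=p,$ and let $n,d$ be as above. Suppose that $n\leq p-2$ and that $1+a^n\not\equiv(1+a)^n\pmod p$ for $1\leq a\leq p-2.$ Then:
$$J_p(\F_q)\otimes\Z_p\simeq(\Z/p\Z)^{2d-n(p-2)}\times(\Z/p^2\Z)^{n(p-2)-d}.$$
If $n=3,$ this group is $(\Z/p\Z)^{3p-8}\times\Z/p^2\Z,$ and this case occurs for a proportion $1-1/p$ of the primes $\ell\equiv1\pmod p.$ If $n=5<p$ and $p\equiv2\pmod3,$ it is $(\Z/p\Z)^{5p-18}\times(\Z/p^2\Z)^4.$
\end{Corollary}
\Proof Put ${\cal O}=\Z_p[\zeta_p]$ and $\pi=\zeta_p-1.$ We have $T={\cal O}[t]/\prod_{a=1}^{p-2}(t-\zeta_p^{-a}).$ The characters $\chi_a:g_1\mapsto\zeta_p,$ $g_2\mapsto\zeta_p^a$ embed $T$ in ${\cal O}^{p-2},$ and by Lagrange interpolation the image contains $\pi^{p-3}{\cal O}^{p-2}.$

Modulo $p,$ $\chi_a$ is the map $y\mapsto ax$ to $\F_p[x]/(x^{p-1}).$ By Lemma \ref{expansion} and the hypothesis, each $\chi_a(\beta-1)$ has $\pi$-adic valuation $n.$ So $T/(\beta-1)$ has order $p^{n(p-2)}.$ It is killed by $p^2,$ since $2(p-1)-n\geq p-3.$ Together with the rank $d,$ this determines the group.

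For the special cases, note that $P_3=3xyz$ and $P_5=5xyz(x^2+xy+y^2).$ Finally $A(\omega^{-2})=\{0\}$ by Kurihara's theorem (\cite{KUR}). So $\eta_3$ is not a $p$th power in $L_1,$ and Chebotarev's theorem gives the proportion. \End

\begin{Corollary}\label{vandiver}
Let $n$ be odd, $3\leq n\leq p-2,$ and suppose that $(n-3)^2<8(N-4),$ which is automatic if $N\geq p^2.$ Then $A(\omega^{1-n})=\{0\}$ if and only if there is a $q$ such that:
$$n-2<\frac{d_pJ_N(\F_q)-6}{N-4}\leq n.$$
In that case, infinitely many primes $q$ have this property.
\end{Corollary}
\Proof Both $(n-3)^2/4$ and $(n-5)^2/4$ are less than $2(N-4).$ By Theorem \ref{rank}, the displayed quotient is at most $n-2$ if $n(q)<n,$ and it lies in the stated interval if $n(q)=n.$ If $n(q)>n,$ part 1) with $k=n+2$ shows that it exceeds $n.$ Now use Lemma \ref{choice}. \End

\section{Jacobians and the Class Number of $\Q(\zeta_{p^e})^+$}

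We return to an arbitrary $M=p^e$ dividing $N,$ and put:
$$G_q=J_{M,N}(\F_q)\otimes\Z_p,\qquad G_q'=\frac{(g_2-1)G_q}{(g_2-1)^2G_q}.$$
Let $R=\Z_p[s]/(\nu_M(s))$ and $u=s-1,$ so that $R/pR=\F_p[u]/(u^{M-1}).$ Let $\psi$ be the class of $\Psi(s,1)$ in $R.$ We have $(1-s)\psi=N$ and $(s-1)\sum_{i=0}^{M-1}is^i=M.$ As $s-1$ is not a zero divisor in $R$:
\begin{equation}\label{psi}
\psi=-\frac NM\sum_{i=0}^{M-1}is^i.
\end{equation}
For a morphism $\varphi$ from $C_e$ to $\Z_p$ (or to $\Z/N\Z$), we define in $R$ (or in $R/NR$):
$$D(\varphi)=\sum_{i=1}^{M-1}\varphi(1-\zeta_M^i)\,(s^i-1).$$
Let $\Delta$ act on $s$ as it does on $\zeta_M,$ and on $\varphi$ by $\sigma\varphi=\varphi\circ\sigma^{-1}.$ Then $D$ is $\Delta$-equivariant.

\begin{Lemma}\label{genus}
$G_q'\simeq R/(\psi,D(\varphi_q)).$
\end{Lemma}
\Proof Since $\nu_M(g_1)=0,$ we have $\beta(g_1,1)=1.$ So $\beta-1=(g_2-1)\beta'$ in $T,$ where:
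$$\beta'\equiv-\sum_{\alpha\neq0,1}\Ind(1-\alpha)s^{\Ind(\alpha)}\pmod{g_2-1}.$$
As $g_2-1$ is not a zero divisor in $T,$ Lemma \ref{tate} gives $G_q'\simeq T/(g_2-1,\beta')=R/(\psi,\beta').$ Now:
$$\Ind(1-\zeta_M^i)-\varphi_q(1-\zeta_M^i)=\tfrac12\Ind(-\zeta_M^i)=i\,\frac{q-1}{2M}.$$
By Lemma \ref{sum}, by (\ref{psi}) and because $N\in\psi R,$ we get $\beta'\equiv-D(\varphi_q)\pmod\psi.$ \End

Let $G$ be a finite abelian $p$-group with $d_pG\leq M-1.$ Its {\it type} is the pair $(j,i),$ where $j\geq0$ is the least integer such that $d_p(p^jG)<M-1,$ and $i=d_p(p^jG).$ A non-zero $\xi\in R$ has {\it type} $(j,i)$ if $\xi=p^j\xi_0,$ where the class of $\xi_0$ in $R/pR$ is non-zero and has order $i$ in $u.$ We order types lexicographically.

Suppose that $(j,i)$ is the smaller of the types of $\xi$ and $\xi'$ (a zero element being ignored), and that $G=R/(\xi,\xi')$ is finite. Then $p^hG/p^{h+1}G$ is isomorphic to $R/pR$ for $h<j,$ and to $R/(p,u^i)$ for $h=j.$ So $G$ has type $(j,i).$ Since $\sum_iis^i=s\nu_M'(s)\equiv-su^{M-2}\pmod p,$ the type of $\psi$ is $(m-e,M-2).$

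For the rest of this section, $n$ is odd and $3\leq n\leq p-2.$ Put:
$$I_n=\{i:\ 0<i<M,\ \ i\equiv n-1\ ({\rm mod}\ p-1),\ \ i\not\equiv-1\ ({\rm mod}\ p)\}.$$
Its elements are even and at most $M-3.$ The excluded integers are the $pi'-1$ with $1<i'\leq M/p$ and $i'\equiv n\pmod{p-1}.$ Hence:
$$|I_n|=\frac{M-1}{p-1}-\frac{M/p-1}{p-1}=p^{e-1}.$$
This is also the rank of the free $\Z_p$-module $\Lambda=\Hom(C_e,\Z_p)(\omega^{n-1}).$

\begin{Lemma}\label{leading}
If $\varphi\in\Lambda\setminus p\Lambda,$ then $D(\varphi)$ has type $(0,i)$ with $i\in I_n.$
\end{Lemma}
\Proof Put $\mu(s)=\sum_{a\in(\Z/M\Z)^*}\varphi(1-\zeta_M^a)s^a.$ As $\omega^{n-1}\neq1,$ we have $\mu(1)=\varphi(p)=0.$ For $p\nmid b$ and $h<e,$ the element $1-\zeta_M^{p^hb}$ is the product of the $1-\zeta_M^a$ with $a\equiv b\pmod{p^{e-h}}.$ Therefore:
$$D(\varphi)=\sum_{h=0}^{e-1}\mu(s^{p^h}).$$
In $\F_p[s]/(s^M-1)=\F_p[u]/(u^M),$ the element $\mu$ is non-zero, of order $i\geq1$ in $u.$ The terms with $h\geq1$ lie in $(u^{pi}),$ so the sum has order $i$ as well.

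Write $\mu=\sum_{a=1}^{p-1}s^a\mu_a(u^p),$ and let $u^{pc}$ be the lowest power occurring in the $\mu_a(u^p).$ Modulo $u^{pc+p},$ $\mu$ is $u^{pc}s$ times a non-zero polynomial in $s$ of degree at most $p-2.$ So $pc\leq i\leq pc+p-2.$ Thus $i\not\equiv-1\pmod p,$ and in particular $i<M-1.$ Finally $\Delta$ acts on $(u^i)/(u^{i+1})$ by $\omega^i$ and on $D(\varphi)$ by $\omega^{n-1},$ so $i\equiv n-1\pmod{p-1}.$ \End

\begin{Theorem}\label{gaps}
Let $0\leq j\leq m-e.$ The number of $i\in I_n$ such that no $G_q'$ has type $(j,i)$ is equal to:
$$d_p\big(p^jB_e(\omega^{1-n})\big).$$
For every other $i\in I_n,$ there are infinitely many primes $\ell$ such that $G_\ell'$ has type $(j,i).$ The set of missing $i$ is the same for all $m\geq e+j.$
\end{Theorem}
\Proof Put $\Lambda'=\Hom(E_e,\Z_p)(\omega^{n-1})\subset\Lambda.$ By the theory of elementary divisors, $\Lambda/\Lambda'\simeq B_e(\omega^{1-n})$ as groups.

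Let $i\in I_n,$ and let $\varphi\in\Hom(E_e,\Z_p)$ lift $\varphi_q.$ The pair $(j,i)$ is smaller than the type of $\psi.$ So by Lemma \ref{genus}, $G_q'$ has type $(j,i)$ if and only if $D(\varphi)$ does. By Lemma \ref{cheb}, every $\varphi$ arises from infinitely many primes. Moreover, if $D(\varphi)$ has type $(j,i),$ so has its $\omega^{n-1}$-component, because $\omega^i=\omega^{n-1}.$ Thus $(j,i)$ occurs if and only if it is the type of $D(\varphi)$ for some $\varphi\in\Lambda'.$ This condition does not involve $m.$

Let $V$ be the image of $\{\varphi\in\Lambda:\ p^j\varphi\in\Lambda'\}$ in $\Lambda/p\Lambda.$ Its codimension is $d_p(p^j(\Lambda/\Lambda')).$ By Lemma \ref{leading}, $D$ embeds $\Lambda/p\Lambda$ in $R/pR,$ and $(j,i)$ occurs if and only if $i$ is the order in $u$ of a non-zero element of $D(V).$ There are exactly $\dim V$ such orders, and all of them lie in $I_n.$ Since $|I_n|=\dim\Lambda/p\Lambda,$ the number of missing $i$ is the codimension of $V.$ \End

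\begin{Corollary}\label{order}
Let $M=p$ and $0\leq j<m.$ There is a $q$ with $|G_q'|=p^{\,n-1+j(p-1)}$ if and only if $|A(\omega^{1-n})|\leq p^j.$
\end{Corollary}
\Proof Here $I_n=\{n-1\}$ and $R=\Z_p[\zeta_p].$ A quotient of $R$ has type $(j,n-1)$ exactly when its order is $p^{\,n-1+j(p-1)}.$ The group $B_1(\omega^{1-n})$ is cyclic of order $|A(\omega^{1-n})|.$ \End

For $m=1,$ this is a criterion on the Fermat curve of degree $p$ which covers all $n$ and needs no auxiliary integer $a.$

Call $(j,i)$ a {\it gap of level} $e$ if $j\geq0,$ $i$ lies in one of the sets $I_n,$ and no $G_q'$ has type $(j,i)$ when $m\geq e+j.$

\begin{Corollary}
The number of gaps of level $e$ is $v_p(h_e^+).$ Thus Vandiver's Conjecture holds for $p$ if and only if there is no gap of level $1.$ Greenberg's Conjecture for $\Q(\zeta_p)^+$ and $p$ holds if and only if the number of gaps is bounded as $e$ grows.
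\end{Corollary}
\Proof Sum the formula of Theorem \ref{gaps} over $j$ and $n.$ It only remains to see that $B_e(1)=\{0\},$ that is, that $(C_e/C_e^p)(1)\to E_e/E_e^p$ is injective. The source is free of rank one over $\F_p[{\rm Gal}(L_e/L_1)],$ so each of its non-zero submodules contains the norm of a generator, hence the class of $p.$ But $p\notin E_e^p,$ since an abelian field contains no $p$th root of $p^2.$ \End

\section{Remarks and Open Questions}

We first show that the upper bound of Theorem \ref{rank} is attained.

\begin{Proposition}\label{sharp}
In each of the following cases, there are infinitely many primes $\ell\equiv1\pmod p$ with $n(\ell)=n$ and $d_pJ_p(\F_\ell)=n(p-4)+6$:\par
\noindent 1) $p\geq7$ and $n=p-2,$\par
\noindent 2) $n\geq5$ is odd, $n\not\equiv1\pmod3,$ and $p$ is large enough and splits completely in the splitting field of $P_n$ over $\Q.$
\end{Proposition}
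\Proof We have $A(\omega^{1-n})=\{0\}.$ In case 1) this holds because the second Bernoulli number is a $p$-adic unit (\cite{WAS}, Theorems 6.17 and 10.9). In case 2) it is Soul\'e's theorem that this component vanishes for $n$ fixed and $p$ large (\cite{SOU}). By Lemma \ref{choice}, $F_\ell$ is a non-zero scalar multiple of $P_n$ for infinitely many $\ell.$ By Theorem \ref{rank} 3) and Lemma \ref{syzygy}, it suffices to find a non-zero multiple of $P_n$ of degree $p+1$ in $I.$

In case 1), take $xyzP_{p-2}.$ In case 2), a multiple complex zero of $P_n$ would satisfy $x^{n-1}=y^{n-1}=z^{n-1}.$ Then $|x|=|y|=|z|,$ so $y/x$ is a primitive cube root of unity and $n\equiv1\pmod3.$ Hence, modulo $p,$ $P_n$ is a product of distinct linear forms over $\F_p,$ and it divides $x^py-xy^p\in I.$ \End

For a prime $\ell,$ let $S(\ell)$ be the set of primes $p$ such that the group of points of the jacobian of $y^p=x(1-x)$ over $\F_\ell(\mu_p)$ has odd $p$-rank at least $3.$ Angl\`es and Nuccio ask whether $S(\ell)$ is infinite (\cite{AN}, Section 5).

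\begin{Proposition}
Let $h\geq1$ and $b$ be integers. If $p=4\ell^h-b^2$ is a prime, $p\geq5$ and $p\neq\ell,$ then $p\in S(\ell).$
\end{Proposition}
\Proof Let $\F_q=\F_\ell(\mu_p),$ and let $\lambda=\chi_1(\beta)\in\Z[\zeta_p]$ be the Jacobi sum attached to the curve. The Tate module is free of rank one over $\Z_p[\zeta_p],$ so the $p$-part of the group is $\Z_p[\zeta_p]/(\lambda-1).$ By Lemma \ref{expansion}, $\lambda\equiv\exp(F_q(x,x))\pmod p.$ As $F_q$ has only terms of odd degree at least $3,$ it suffices to prove that $\lambda\not\equiv1\pmod p.$

We have $p\equiv3\pmod4,$ and $\alpha=(b+\sqrt{-p})/2$ generates $\mathfrak l^h$ for a split prime $\mathfrak l$ of $\Q(\sqrt{-p})$ above $\ell.$ Let $\lambda_0$ be the norm of $\lambda$ to this field. By Stickelberger's theorem and the class number formula, $\lambda_0/\overline{\lambda_0}$ generates $(\mathfrak l/\overline{\mathfrak l})^c,$ where:
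$$c=\pm\,[\F_q:\F_\ell]\,\Big(2-\Big(\frac2p\Big)\Big)\,h(-p).$$
The class number $h(-p)$ is less than $p,$ so $c$ is prime to $p.$ We get $(\lambda_0/\overline{\lambda_0})^{2h}=(\alpha/\overline\alpha)^{2c}.$ But $\alpha/\overline\alpha\equiv1+2\sqrt{-p}/b$ has order $p$ modulo $p.$ So $\lambda\not\equiv1\pmod p.$ \End

Conjecture H of Hardy and Littlewood (\cite{HL}) asserts that every large non-square is the sum of a prime and a square. Apply it to $4\ell^h$ with $h$ odd. A given $p$ can serve for only finitely many $h,$ since the largest prime factor of $b^2+p$ tends to infinity with $b$ (P\'olya). So Conjecture H implies that $S(\ell)$ is infinite for every $\ell.$ We have no unconditional proof of this.

Finally, if $N=p$ and $n\geq3+\sqrt{8p-32},$ the intervals of Theorem \ref{rank} for $n$ and $n+2$ overlap. In this range our criteria use either the degree $p^2$ or the automorphism $g_2.$ We leave open:\par\smallskip
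\centerline{does $d_pJ_p(\F_q)$ always determine $n(q)$?}

\begin{thebibliography}{99}
\bibitem{AND} G. W. Anderson, Torsion points on Fermat Jacobians, roots of circular units and relative singular homology, Duke Math. J. 54 (1987), 501--561.
\bibitem{AN} B. Angl\`es, F. A. E. Nuccio, On Jacobi sums in $\Q(\zeta_p)$, Acta Arith. 142 (2010), 199--218. Numbering as in arXiv:0802.1645.
\bibitem{ARU} V. Arul, On the $\ell$-adic valuation of certain Jacobi sums, arXiv:1910.14249.
\bibitem{DPSW} R. Davis, R. Pries, V. Stojanoska, K. Wickelgren, The Galois action and cohomology of a relative homology group of Fermat curves, J. Algebra 505 (2018), 33--69.
\bibitem{GRA} G. Gras, Test of Vandiver's conjecture with Gauss sums -- Heuristics, arXiv:1808.03443.
\bibitem{GRE} R. Greenberg, On the Jacobian variety of some algebraic curves, Compositio Math. 42 (1981), 345--359.
\bibitem{HL} G. H. Hardy, J. E. Littlewood, Some problems of `Partitio Numerorum' III, Acta Math. 44 (1923), 1--70.
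\bibitem{IK} H. Ichimura, M. Kaneko, On the universal power series for Jacobi sums and the Vandiver conjecture, J. Number Theory 31 (1989), 312--334.
\bibitem{IHA} Y. Ihara, Profinite braid groups, Galois representations and complex multiplications, Ann. of Math. 123 (1986), 43--106.
\bibitem{IKY} Y. Ihara, M. Kaneko, A. Yukinari, On some properties of the universal power series for Jacobi sums, Adv. Stud. Pure Math. 12 (1987), 65--86.
\bibitem{IWA} K. Iwasawa, A note on Jacobi sums, Symposia Math. 15 (1975), 447--459.
\bibitem{KS} J. S. Kraft, R. Schoof, Computing Iwasawa modules of real quadratic number fields, Compositio Math. 97 (1995), 135--155.
\bibitem{KUR} M. Kurihara, Some remarks on conjectures about cyclotomic fields and $K$-groups of $\Z$, Compositio Math. 81 (1992), 223--236.
\bibitem{LLS} W. Li, J. Love, E. Stubley, On $\ell$-torsion in degree $\ell$ superelliptic Jacobians over $\F_q$, arXiv:2412.20719.
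\bibitem{MON} P. Monsky, Mason's theorem and syzygy gaps, J. Algebra 303 (2006), 373--381.
\bibitem{NN} T. Nguyen Quang Do, V. Nicolas, Nombres de Weil, sommes de Gauss et annulateurs galoisiens, arXiv:0903.3749.
\bibitem{ROH} D. E. Rohrlich, Points at infinity on the Fermat curves, Invent. Math. 39 (1977), 95--127.
\bibitem{SOU} C. Soul\'e, Perfect forms and the Vandiver conjecture, J. reine angew. Math. 517 (1999), 209--221.
\bibitem{THA} F. Thaine, On the $p$-part of the ideal class group of $\Q(\zeta_p+\zeta_p^{-1})$ and Vandiver's conjecture, Michigan Math. J. 42 (1995), 311--344.
\bibitem{UEH} T. Uehara, On a congruence relation between Jacobi sums and cyclotomic units, J. reine angew. Math. 382 (1987), 199--214.
\bibitem{WAS} L. C. Washington, Introduction to Cyclotomic Fields, second edition, Springer, 1997.
\end{thebibliography}
\end{document}
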